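\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{a4wide}
\usepackage[unicode]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{open}[theo]{Open problem}

\DeclareMathOperator{\NC}{NC}
\DeclareMathOperator{\PF}{PF}
\DeclareMathOperator{\CPF}{CPF}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}

\title{Cluster parking functions: flagness, vertex decomposability\\ and equivariant homotopy type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

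\begin{abstract}
Douvropoulos and Josuat-Vergès showed that the complex of cluster parking functions of a finite real reflection group is a wedge of spheres up to homotopy, and they computed the character of its homology. We prove that this complex and its positive part are flag and vertex decomposable, for every group and every Fuß parameter. We also determine their equivariant homotopy type, and give an explicit basis of their integral homology which the group permutes up to sign. Flagness comes from the Helly property of noncrossing parking functions, which was conjectured by the same authors and is proved here.
\end{abstract}

\section{Introduction}

\subsection{Labeled dissections}

We start with the symmetric group $\mathfrak{S}_N$. Cut a convex $(N+2)$-gon along noncrossing diagonals, and share the labels $1,\dots,N$ among the pieces so that a piece with $k+2$ sides receives $k$ of them. Erasing a diagonal merges two pieces and their labels. In this way, labeled dissections are the faces of a simplicial complex $\CPF_N$, on which $\mathfrak{S}_N$ acts.

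The complex $\CPF_3$ is a connected graph with $15$ vertices and $30$ edges. It is therefore homotopy equivalent to a wedge of $16$ circles, and $16$ is the number of parking functions of size $3$. One can see more by adding the five triangulations of the pentagon one at a time. The labelings of the first form a hexagon. Each of the next three contributes three paths of length two, and the last contributes six edges. These $15$ pieces can be slid into loops compatibly with the group action, and the resulting $1+3+3+3+6$ circles are permuted exactly as parking functions are. We show that such a description exists for all finite real reflection groups.

\subsection{Cluster parking functions}

Let $W$ be an irreducible finite real reflection group of rank $n$, with reflection representation $V$ and Coxeter number $h$, and let $m\geq1$. The complex $\CPF^{(m)}$ and its positive part $\CPF^{(m),+}$ are recalled in Section~\ref{sec:defi}, as are the $W$-sets $\PF^{(m)}$ and $\PF'^{(m)}$ of $m$-parking functions and prime $m$-parking functions. In the next two statements,
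\begin{equation}\label{eq:cases}
  (\Gamma,\cX,t)\quad\text{is either}\quad(\CPF^{(m)},\PF^{(m)},mh+1)
  \quad\text{or}\quad(\CPF^{(m),+},\PF'^{(m)},mh-1).
\end{equation}

\begin{theo}[{Douvropoulos and Josuat-Vergès \cite[Theorems 1.1 and 6.5]{DJV}}]\label{theo:old}
The complex $\Gamma$ is homotopy equivalent to a wedge of $t^n$ spheres of dimension $n-1$. The character of $\tilde H_{n-1}(\Gamma)$ is the product of the sign character and the permutation character of $\cX$, and the latter is $w\mapsto t^{\dim V^w}$.
\end{theo}

Let $\mathbb{S}(V)$ be the unit sphere of $V$. Let $\cX$ be a finite $W$-set with parabolic stabilizers and exactly one fixed point $p_0$. Choose an equivariant map $p\mapsto x_p$ from $\cX\setminus\{p_0\}$ to $\mathbb{S}(V)$, which is possible because a proper parabolic subgroup fixes a nonzero vector. The \emph{bouquet} of $\cX$ is the $W$-space
\[
  B(\cX):=\big(\cX\times\mathbb{S}(V)\big)\big/\big((p,x_p)\sim(p_0,x_p)\big).
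\]
It consists of a central sphere to which each of the other spheres is glued at one point.

\begin{theo}[Theorems \ref{theo:helly}, \ref{theo:vd}, \ref{theo:top}, \ref{theo:basis} and Corollary \ref{coro:park} below]\label{theo:main}
In both cases of \eqref{eq:cases}:
\begin{enumerate}
\item[(a)] $\Gamma$ is a flag complex.
\item[(b)] $\Gamma$ is vertex decomposable, hence shellable.
\item[(c)] $\Gamma$ is $W$-homotopy equivalent to $B(\cX)$, for any choice of the points $x_p$. In particular, if $H\subset W$ is a subgroup with $d=\dim V^H\geq1$, then $\Gamma^H$ is homotopy equivalent to a wedge of $t^d$ spheres of dimension $d-1$.
\item[(d)] $\tilde H_{n-1}(\Gamma;\mathbb{Z})$ has a basis $(b_p)_{p\in\cX}$ such that $w\cdot b_p=\sgn(w)\,b_{w\cdot p}$ for all $w\in W$.
\end{enumerate}
\end{theo}

Part (a) is deduced from the Helly property of parking functions, which is Conjecture 2.12 in \cite{DJV}, and it solves Open problem 10.2 there. With (b) comes an explicit shelling whose restriction faces account for each term of the $h$-vector formula of \cite{DJV}; this solves Open problem 10.4. Part (d) answers Open problem 10.5, where such a basis was asked for over $\mathbb{Q}$. The cycles are given by a closed formula, indexed by an explicit $W$-set of faces of $\Gamma$. We identify this set with $\cX$ through the character in Theorem~\ref{theo:old}, rather than by a bijection. That is our only use of Theorem~\ref{theo:old}, and none of our own arguments relies on the classification.

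Let us place this among earlier results. The strongest property of $\Gamma$ obtained in \cite{DJV} is that it is homotopy Cohen-Macaulay. The sequel \cite{JV} constructs a dihedral action on $\CPF^{(m)}$ and studies its character, a different direction from ours. In type $A$, the poset of parking functions is shellable \cite{DJR}, and its Helly property can be deduced from a theorem of Fulkerson and Gross on matrices with consecutive ones \cite{FG}. For the underlying cluster complexes, shellings are due to Athanasiadis, Brady, McCammond and Watt \cite{ABMW} and to Athanasiadis and Tzanaki \cite{AT}. Vertex decomposability is due to Stump, Thomas and Williams \cite{STW}, who extend the subword complexes of Knutson and Miller \cite{KM}. Our induction follows the subword pattern of removing an extremal letter. The new point is to keep track of stabilizers along the way.

After the background in Section~\ref{sec:defi}, we prove the Helly property in Section~\ref{sec:helly}. The remainder is independent of that section, and goes as follows:
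\begin{itemize}
\item In Section~\ref{sec:gal}, we attach complexes to certain galleries of chambers. This family contains $\Gamma$ and is suited to induction.
\item In Section~\ref{sec:vd}, we show that these complexes are vertex decomposable and describe a shelling.
\item In Sections~\ref{sec:top} and~\ref{sec:basis}, we obtain their equivariant homotopy type and the homology basis.
\end{itemize}
Section~\ref{sec:open} lists some remaining questions.

\section{Definitions and background}\label{sec:defi}

\subsection{Simplicial complexes}

A complex is \emph{flag} if any set of pairwise adjacent vertices is a face. A \emph{ridge} of a pure complex is a face of codimension one. We write $\Gamma\setminus U$ for the subcomplex of faces disjoint from $U$. A pure complex $\Gamma$ is \emph{vertex decomposable} if it is a simplex (possibly $\{\varnothing\}$), or if it has a vertex $v$ such that the link of $v$ and $\Gamma\setminus\{v\}$ are vertex decomposable, the latter having the same dimension as $\Gamma$. Such complexes are shellable \cite{PB}.

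An ordering of the facets is a \emph{shelling} if, for each facet $\sigma$, the faces of $\sigma$ lying in no earlier facet are exactly those containing a certain \emph{restriction face}. The $h$-polynomial then counts facets by the size of their restriction face, and the rank of the top homology is the number of facets equal to their restriction face \cite{wachs}.

\begin{lemm}\label{lemm:shed}
Let $U$ be a set of pairwise nonadjacent vertices in a pure complex $\Gamma$. If $\Gamma\setminus U$ is vertex decomposable of the same dimension as $\Gamma$, and the link of each $u\in U$ is vertex decomposable, then $\Gamma$ is vertex decomposable.
\end{lemm}

\begin{proof}
Put the vertices of $U$ back one at a time. Each comes with its whole link, since that link avoids $U$. So every intermediate complex is pure, and vertex decomposable by induction.
\end{proof}

\subsection{Reflection groups and noncrossing partitions}

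We refer to \cite{humphreys,BB}. Unless stated otherwise $W$ may be reducible, and $\dim V=n$. Roots $\alpha\in\Phi$ are normalized by $\langle\alpha,\alpha\rangle=2$, so that $t_\alpha(v)=v-\langle v,\alpha\rangle\alpha$. Fix a simple system $\Pi\subset\Phi_+$, with reflections $S$ and dual basis $(\omega_\alpha)_{\alpha\in\Pi}$ of fundamental weights.

A \emph{parabolic subgroup} $P$ is the pointwise stabilizer of a subset of $V$. It is a reflection group, with positive roots $\Phi_P^+\subset\Phi_+$. A vector $v$ is \emph{$P$-dominant} if it pairs nonnegatively with $\Phi_P^+$. Each $P$-orbit contains such a vector $v$, and then \cite[\S1.12]{humphreys}
\begin{equation}\label{eq:dom}
  v-gv\in\Cone(\Phi_P^+)\qquad\text{for all } g\in P.
\end{equation}

Split $\Pi=\Pi_\bullet\uplus\Pi_\circ$ into two sets of pairwise orthogonal roots. Let $c_\bullet$ and $c_\circ$ be the products of their reflections, and let $c=c_\bullet c_\circ$. The map $1-c$ is invertible, and a direct computation gives
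\begin{equation}\label{eq:weights}
 (1-c)^{-1}\alpha=\omega_\alpha\quad(\alpha\in\Pi_\bullet),\qquad
 (1-c)^{-1}(-\alpha)=c^{-1}\omega_\alpha=c_\circ\omega_\alpha\quad(\alpha\in\Pi_\circ).
\end{equation}
Define sets $A_j$ for $j\in\mathbb{Z}$ by $A_0=-\Pi_\circ$, $A_1=\Pi_\bullet$ and $A_{j+2}=cA_j$. By Steinberg \cite{steinberg} they cover $\Phi$, and for irreducible $W$ we have $\Phi_+=A_1\uplus\dots\uplus A_h$ and $A_{j+h}=-A_j$.

Let $\preceq$ be the absolute order, with the identity as minimum, and let $\NC=\{\pi:\pi\preceq c\}$. For $\pi,\pi'\in\NC$, we have $\pi\preceq\pi'$ if and only if $V^\pi\supset V^{\pi'}$ \cite[\S2]{BW}. The coatoms of $\NC$ are the elements $t_\gamma c$. Since $t_\gamma cv=v$ implies $(1-c)v\in\mathbb{R}\gamma$, their fixed lines are
\begin{equation}\label{eq:line}
  V^{t_\gamma c}=\mathbb{R}\,(1-c)^{-1}\gamma .
\end{equation}
The \emph{noncrossing subgroups} are the pointwise stabilizers $W_\pi$ of the spaces $V^\pi$, for $\pi\in\NC$. We need the following result.

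\begin{prop}[{Brady and Watt \cite[\S4 and \S7]{BW}}]\label{prop:cone}
If $P$ and $Q$ are noncrossing subgroups, then so is $P\cap Q$, and
\[
  \Cone(\Phi_P^+)\cap\Cone(\Phi_Q^+)=\Cone(\Phi_{P\cap Q}^+).
\]
\end{prop}

More precisely, they construct a simplicial fan with rays $\Phi_+$ such that $\Cone(\Phi_P^+)$ is the union of those cones whose rays lie in $\Phi_P^+$ \cite[Corollary 7.7]{BW}. The displayed equality follows by considering the smallest cone of the fan through a given point. Reducible groups are treated factor by factor.

\subsection{Parking functions and cluster parking functions}\label{sec:defcpf}

A \emph{parking function} \cite{ARR} is a coset $wW_\pi$ with $\pi\in\NC$. It is \emph{prime} if $\pi$ lies in no proper standard parabolic subgroup. The $W$-set $\PF^{(m)}$ consists of the chains $X_1\supset\dots\supset X_m$ of parking functions (equalities are allowed), and $\PF'^{(m)}$ consists of those where $X_1$ is prime. All stabilizers are parabolic.

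Let $W$ be irreducible. We use Tzanaki's description \cite{tzanaki} of the complex $\Delta^{(m)}$ of Fomin and Reading \cite{FR}, in the form given in \cite[\S2.3]{JV}. The vertices are colored roots, arranged in blocks numbered $0,\dots,mh+1$:
\begin{itemize}
\item block $0$ is $-\Pi_\circ$, and block $mh+1$ is $-\Pi_\bullet$;
\item block $ih+j$, for $0\leq i<m$ and $1\leq j\leq h$, is $A_j$ with color $m-i$.
\end{itemize}
Up to signs, the roots in block $j$ are thus those of $A_j$. The complex $\Delta^{(m)}$ is flag. If the block of $a$ does not come after that of $b$, then $a$ and $b$ are adjacent if and only if $t_a\neq t_b$ and $t_bt_a\in\NC$. The subcomplex $\Delta^{(m),+}$ is induced on the blocks $1,\dots,mh$.

To a vertex $a$ is attached $\underline a=c_\bullet t_ac_\circ\in\NC$. The complex $\CPF^{(m)}$ has the pairs $(wW_{\underline a},a)$ as vertices, and its faces are the sets
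\[
  \big\{(wW_{\underline a},a):a\in f\big\},\qquad w\in W,\quad f\in\Delta^{(m)}.
\]
Requiring $f\in\Delta^{(m),+}$ gives $\CPF^{(m),+}$. This is the simplicial structure described in \cite[Proposition 3.4 and its proof]{DJV}.

\section{The Helly property}\label{sec:helly}

Arbitrary parabolic cosets do not have the Helly property. In $\mathfrak{S}_4$, any two of the conditions $w\{1,2\}=\{1,2\}$, $w\{1,3\}=\{1,3\}$ and $w\{1,4\}=\{2,3\}$ can be met, but not all three. The noncrossing hypothesis enters through the next lemma.

\begin{lemm}\label{lemm:orbit}
Let $P$ and $Q$ be noncrossing subgroups, and let $\omega$ be $W$-dominant. Then
\[
P\omega\cap Q\omega=(P\cap Q)\,\omega.
\]
\end{lemm}

\begin{proof}
The left-hand side contains $\omega$ and is a union of $(P\cap Q)$-orbits. So it suffices to show that any $(P\cap Q)$-dominant element $v$ of it equals $\omega$. As $\omega$ is dominant for both $P$ and $Q$, Equation~\eqref{eq:dom} and Proposition~\ref{prop:cone} give
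\[
  \omega-v\in\Cone(\Phi_P^+)\cap\Cone(\Phi_Q^+)=\Cone(\Phi_{P\cap Q}^+).
\]
Hence $\langle v,\omega-v\rangle\geq0$. But $\|v\|=\|\omega\|$, so $\langle v,\omega-v\rangle=-\frac12\|\omega-v\|^2$. Thus $v=\omega$.
\end{proof}

\begin{theo}\label{theo:helly}
Parking functions $X_1,\dots,X_k$ that intersect pairwise have a common element. Consequently, $\CPF^{(m)}$ and $\CPF^{(m),+}$ are flag.
\end{theo}

\begin{proof}
We use induction on the rank. There is nothing to prove if every $X_i$ is $W$, so assume that $X_1=wW_\pi$ with $\pi\neq c$. Then $\pi\preceq t_\gamma c$ for some root $\gamma$, and $\gamma\in c^j(A_0\cup A_1)$ for some $j$. By \eqref{eq:weights} and \eqref{eq:line}, the group $W_\pi$ fixes a vector $c^i\omega$, where $\omega$ is a fundamental weight. Conjugation by $c$ preserves $\NC$, so the map $X\mapsto c^{-i}w^{-1}Xc^i$ permutes parking functions. After applying it, we may assume that $X_1\subset W_J$, where the standard parabolic subgroup $W_J$ is the stabilizer of $\omega$.

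Let $c_J$ be the subword of $c$ on the letters $J$. It is a bipartite Coxeter element of $W_J$ and belongs to $\NC$. So $W_J$ is noncrossing, and the noncrossing subgroups inside it are exactly those of $(W_J,c_J)$.

Each $X_i$ meets $X_1$, so we can write $X_i=x_iP_i$ with $x_i\in W_J$ and $P_i$ noncrossing. By Proposition~\ref{prop:cone}, the set $X_i\cap W_J=x_i(P_i\cap W_J)$ is a parking function of $W_J$. We claim that these sets still intersect pairwise. Let $g\in X_i\cap X_j$. Since $x_i$ and $x_j$ fix $\omega$, we have $g^{-1}\omega\in P_i\omega\cap P_j\omega$. Lemma~\ref{lemm:orbit} gives $u\in P_i\cap P_j$ with $g^{-1}\omega=u\omega$. Then $gu$ lies in $X_i\cap X_j$ and fixes $\omega$, which proves the claim. By induction, the sets $X_i\cap W_J$ have a common element.

The consequence is \cite[Proposition 3.5]{DJV}, and the argument is short. Given pairwise adjacent vertices $(X_a,a)$, the elements $a$ form a face $f$ of the flag complex $\Delta^{(m)}$. The cosets $X_a$ intersect pairwise, so they share an element $w$. The given vertices then form the face defined by $w$ and $f$.
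\end{proof}

All Coxeter elements are conjugate, so the Helly property does not depend on $c$ being bipartite.

\section{Admissible galleries}\label{sec:gal}

\subsection{Definition and properties}

Fix a bilinear form $E$ on $V$ such that
\begin{equation}\label{eq:E}
  E(x,y)+E(y,x)=\langle x,y\rangle .
\end{equation}
In particular $E(\alpha,\alpha)=1$ for each root. The model is the Euler form of a quiver, and what follows is the numerical side of the reflection functors of \cite{BGP}. See \cite{BW,RS} for the use of this form in Coxeter-Catalan combinatorics.

Let $\Pi(C)$ be the simple system of a chamber $C$. Its elements have \emph{types} in $S$, transported from $\Pi$ by the action of $W$. We say that $C$ is \emph{adapted} if $E(\beta,\beta')=0$ or $E(\beta',\beta)=0$ for all distinct $\beta,\beta'\in\Pi(C)$. In that case both numbers are $\leq0$, by \eqref{eq:E}. A root $\gamma\in\Pi(C)$ is a \emph{source} of $C$ if $E(\gamma,\beta)=0$ for all other $\beta\in\Pi(C)$. It is a \emph{sink} if $E(\beta,\gamma)=0$ for all other $\beta\in\Pi(C)$.

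\begin{lemm}\label{lemm:refl}
Let $\gamma$ be a source of $C$. Then $-\gamma$ is a sink of $t_\gamma C$, and $E(t_\gamma\beta,t_\gamma\beta')=E(\beta,\beta')$ for $\beta,\beta'\in\Pi(C)\setminus\{\gamma\}$. In particular, if $C$ is adapted then so is $t_\gamma C$. The same holds with sources and sinks interchanged.
\end{lemm}

\begin{proof}
We have $t_\gamma\beta=\beta-E(\beta,\gamma)\gamma$, so $E(t_\gamma\beta,\gamma)=0$. It follows that $E(t_\gamma\beta,t_\gamma\beta')=E(t_\gamma\beta,\beta')=E(\beta,\beta')$. For the last claim, transpose $E$.
\end{proof}

\begin{defi}
An \emph{admissible gallery} $\cG$ is a sequence of adapted chambers $C_0,\dots,C_M$ with $C_k=t_{\gamma_k}C_{k-1}$, where $\gamma_k$ is a source of $C_{k-1}$. The \emph{type} of step $k$ is that of $\gamma_k$ in $C_{k-1}$, and $\cG$ is \emph{full} if all $n$ types occur. Define $r_k\in V$ by $\langle r_k,\cdot\,\rangle=E(\gamma_k,\cdot\,)$. This is the fundamental weight of $C_{k-1}$ dual to $\gamma_k$.

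Let $\Delta(\cG)$ be the flag complex on $\{1,\dots,M\}$ in which $k<l$ are adjacent when $E(\gamma_l,\gamma_k)=0$. Let $\CPF(\cG)$ be the $W$-complex with vertices $(k,v)$ for $v\in Wr_k$, and with faces
\[
  w\cdot f:=\{(k,wr_k):k\in f\},\qquad w\in W,\quad f\in\Delta(\cG).
\]
We call $v$ the \emph{vector} of the vertex $(k,v)$, and say that $w\cdot f$ lies \emph{over} $f$.
\end{defi}

For a face $f$, the matrix $(\langle r_l,\gamma_k\rangle)_{k,l\in f}$ is unitriangular. So the vectors $r_k$ for $k\in f$ are linearly independent, as are the roots $\gamma_k$, and $\#f\leq n$. Let $W_f$ be the pointwise stabilizer of these $r_k$. Then $w\cdot f=w'\cdot f$ if and only if $wW_f=w'W_f$. For a face $\rho$ of $\CPF(\cG)$, let $\langle\rho\rangle$ be the span of its vectors and $W_\rho$ its stabilizer. Note that $W_\rho$ is the pointwise stabilizer of $\langle\rho\rangle$.

\begin{prop}\label{prop:model}
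The complexes $\CPF^{(m)}$ and $\CPF^{(m),+}$ are $W$-isomorphic to complexes $\CPF(\cG)$ with $\cG$ full and admissible.
\end{prop}

\begin{proof}
Take $E(x,y)=\langle(1-c)^{-1}x,y\rangle$. This form is $c$-invariant, and \eqref{eq:E} holds because $(1-c)^{-1}+(1-c^{-1})^{-1}=1$. Let $D_1$ be the fundamental chamber, $D_0=c_\circ D_1$, and $D_{j+2}=cD_j$. Then $\Pi(D_j)=(-A_{j-1})\cup A_j$, and reflecting $D_j$ in the pairwise orthogonal roots of $A_j$ gives $D_{j+1}$. These roots are sources of $D_j$: this is \eqref{eq:weights} for $j=0,1$, and follows from $c$-invariance in general. In particular $E$ vanishes on pairs of distinct elements of $A_j$, and each $D_j$ is adapted. Moreover, the roots of $A_j$ not yet crossed remain sources while we cross the others.

Starting from $D_0$ and crossing $A_0,A_1,\dots,A_{mh+1}$ therefore gives a full admissible gallery $\cG$. Its steps correspond to the vertices of $\Delta^{(m)}$, block by block. For $k<l$, the condition that $t_{\gamma_k}\neq t_{\gamma_l}$ and $t_{\gamma_l}t_{\gamma_k}\in\NC$ means that $t_{\gamma_k}\preceq t_{\gamma_l}c$. By \eqref{eq:line}, this says $\langle r_l,\gamma_k\rangle=0$. Hence $\Delta(\cG)=\Delta^{(m)}$.

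If the vertex $a$ corresponds to step $k$, then $\underline a=c_\circ(t_ac)^{-1}c_\circ$, so $W_{\underline a}$ is the stabilizer of $c_\circ r_k$. The map $(wW_{\underline a},a)\mapsto(k,wc_\circ r_k)$ is the required isomorphism. For $\CPF^{(m),+}$, start from $D_1$ and cross $A_1,\dots,A_{mh}$. This gallery is full since $mh\geq2$.
\end{proof}

\subsection{Deletion and link}

We use the following observation. Along a part of a gallery where the type $s$ is not crossed, the span of the simple roots of types other than $s$ is constant, and it contains all roots crossed. In particular, a gallery whose roots span $V$ is full.

\begin{lemm}\label{lemm:last}
If $k$ is the last step of its type, then $k$ is adjacent to every $l>k$.
\end{lemm}

\begin{proof}
By the observation, $\gamma_l$ lies in the span of $\Pi(C_k)\setminus\{-\gamma_k\}$. Since $-\gamma_k$ is a sink of $C_k$, we get $E(\gamma_l,\gamma_k)=0$.
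\end{proof}

\begin{lemm}\label{lemm:comm}
A full admissible gallery can be turned into one whose first $n$ steps have distinct types, by repeatedly exchanging two consecutive roots with $E(\gamma_k,\gamma_{k+1})=E(\gamma_{k+1},\gamma_k)=0$. Up to renaming the steps, this changes neither the two complexes nor the relative order of nonadjacent vertices of $\Delta(\cG)$.
\end{lemm}

\begin{proof}
Suppose that step $k+1$ is the first of its type $s'$, while step $k$, of type $s$, is not the first of its type. Let $j<k$ be the previous step of type $s$. Write $\beta_i$ and $\beta_i'$ for the simple roots of $C_i$ of types $s$ and $s'$. As $\beta_j$ is a sink, we have $E(\beta'_j,\beta_j)=0$. The steps strictly between $j$ and $k$ have other types, so $E(\beta'_{k-1},\beta_{k-1})=0$ by Lemma~\ref{lemm:refl}. As $\beta_{k-1}=\gamma_k$ is a source, we also have $E(\beta_{k-1},\beta'_{k-1})=0$. The two roots are thus orthogonal, and $\gamma_{k+1}=\beta'_{k-1}$.

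Reflecting in one of $\gamma_k,\gamma_{k+1}$ does not affect the linear form $E(\gamma,\cdot\,)$ of the other root $\gamma$. So both are sources of $C_{k-1}$, and they can be crossed in either order. The two steps are adjacent for both orders, so the complexes are unchanged. Repeating this moves all first occurrences to the front.
\end{proof}

\begin{lemm}\label{lemm:link}
Let $\cG$ be full and admissible, with $n\geq1$. Let $W'$ be the stabilizer of $r_M$, acting on $V'=r_M^\perp$, and let $L=\{k<M:\gamma_k\in V'\}$. Then $(\gamma_k)_{k\in L}$ is the sequence of roots of a full admissible gallery $\cG'$ for $W'$ and the restriction of $E$. The link of $M$ in $\Delta(\cG)$ is $\Delta(\cG')$, and the link of each vertex $(M,v)$ in $\CPF(\cG)$ is isomorphic to $\CPF(\cG')$.
\end{lemm}

\begin{proof}
Let $C'_k$ be the chamber of $W'$ whose positive roots are the positive roots of $C_k$ lying in $V'$. For $k<M$ outside $L$, we have $C'_k=C'_{k-1}$. For $k\in L$, the chambers $C'_{k-1}$ and $C'_k$ are adjacent across $\gamma_k^\perp$. The chamber $C'_{M-1}$ has simple system $\Pi(C_{M-1})\setminus\{\gamma_M\}$, so it is adapted.

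We now go backwards. Let $k\in L$, and assume that $C'_k$ is adapted. Since $-\gamma_k$ is a sink of $C_k$, the linear form $E(\,\cdot\,,-\gamma_k)$ is nonnegative on all positive roots of $C_k$. Since $C'_k$ is adapted, this form is nonpositive on $\Pi(C'_k)\setminus\{-\gamma_k\}$. So it vanishes there, and $-\gamma_k$ is a sink of $C'_k$. By Lemma~\ref{lemm:refl}, the chamber $C'_{k-1}$ is adapted and $\gamma_k$ is a source of it. Thus $\cG'$ is admissible.

By Lemma~\ref{lemm:last}, the last steps of the $n$ types form a face containing $M$. This gives $n-1$ independent roots $\gamma_k$ with $k\in L$, so $\cG'$ is full.

The set $L$ consists of the neighbours of $M$, so the link of $M$ is $\Delta(\cG')$. The weights $r'_k$ of $\cG'$ are the orthogonal projections of the $r_k$ on $V'$. The link of $(M,r_M)$ consists of the faces $w\cdot f$ with $w\in W'$ and $f\in\Delta(\cG')$. Since $W'$ fixes $r_k-r'_k$, the map $(k,wr_k)\mapsto(k,wr_k')$ identifies this link with $\CPF(\cG')$. The other vertices $(M,v)$ are translates of $(M,r_M)$.
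\end{proof}

We will argue by induction on $n+M$, according to the following scheme. By Lemma~\ref{lemm:comm}, assume that the first $n$ steps have distinct types.
\begin{itemize}
\item If $M=n$, then $\Delta(\cG)$ is a simplex by Lemma~\ref{lemm:last}, and the $r_k$ are the fundamental weights of $C_0$. So $\CPF(\cG)$ is the Coxeter complex of $W$.
\item If $M>n$, then the gallery $\cG^-$ obtained by omitting the last step is full. The complex $\Delta(\cG)$ is the union of $\Delta(\cG^-)$ and a cone with apex $M$ over its subcomplex $\Delta(\cG')$.
\end{itemize}

\subsection{Restriction faces and simple systems}

From now on, $\cG$ is full and admissible. For a face $F$ of $\Delta(\cG)$ with $n$ elements, let
\[
  R(F):=\big\{k\in F\;:\;(F\setminus\{k\})\cup\{j\}\in\Delta(\cG)\text{ for some } j<k,\ j\notin F\big\}.
\]
Such $j$ and $k$ are nonadjacent, since no face has $n+1$ elements. So $R(F)$ is not affected by the exchanges of Lemma~\ref{lemm:comm}. Part (iii) below is what controls the group action.

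\begin{prop}\label{prop:struct}
\begin{enumerate}
\item[(i)] $\Delta(\cG)$ is pure of dimension $n-1$. For each ridge $f$, the vectors $r_k$ with $k\in f$ span a reflecting hyperplane.
\item[(ii)] For each face $f$, there is exactly one facet $F$ with $R(F)\subset f\subset F$.
\item[(iii)] Let $F$ be a facet, and let $(\beta_k)_{k\in F}$ be the basis dual to $(r_k)_{k\in F}$. Then the $\beta_k$ with $k\in F\setminus R(F)$ form a simple system of $W_{R(F)}$.
\end{enumerate}
\end{prop}

\begin{proof}
If $M=n$, the unique facet has $R(F)=\varnothing$ and dual basis $\Pi(C_0)$, so everything is clear. Let $M>n$. Purity follows from that of $\Delta(\cG^-)$ and $\Delta(\cG')$. A ridge avoiding $M$ is a ridge of $\Delta(\cG^-)$. A ridge containing $M$ spans the sum of $\mathbb{R}r_M$ and a reflecting hyperplane of $W'$ in $V'$. This proves (i).

If $M\notin F$, then $R(F)$ is the same in $\Delta(\cG)$ and in $\Delta(\cG^-)$. Let $F=F'\cup\{M\}$, with $F'$ a facet of $\Delta(\cG')$. Then $F'$ lies in a facet of $\Delta(\cG^-)$, so $M\in R(F)$. A step that replaces some $k\in F'$ must be adjacent to $M$. Hence
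\[
  R(F)=R(F')\cup\{M\},
\]
where $R(F')$ is computed in $\Delta(\cG')$. This gives (ii) by induction. It also gives $W_{R(F)}=W'_{R(F')}$. The vectors $\beta_k$ with $k\in F'$ are orthogonal to $r_M$, so they form the basis of $V'$ dual to $(r'_k)_{k\in F'}$. Thus (iii) follows by induction as well.
\end{proof}

By (iii), the $r_k$ with $k\in F\setminus R(F)$ project to the fundamental weights of $W_{R(F)}$. Therefore
\begin{equation}\label{eq:std}
  W_f=\langle t_{\beta_k}:k\in F\setminus f\rangle\qquad\text{whenever }R(F)\subset f\subset F.
\end{equation}

Number the facets $F_1,F_2,\dots$ of $\Delta(\cG)$ so that the sum of their elements is weakly increasing.

\begin{lemm}\label{lemm:first}
Let $f$ be a subset of a facet $F$. Then $F$ is the first facet containing $f$ if and only if $R(F)\subset f$.
\end{lemm}

\begin{proof}
If $k\in R(F)\setminus f$, replacing $k$ gives a facet with smaller sum that contains $f$. So the first facet $F''$ containing $f$ satisfies $R(F'')\subset f$, and it is the only such facet by Proposition~\ref{prop:struct}(ii).
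\end{proof}

\begin{defi}
For a facet $\sigma=w\cdot F$ of $\CPF(\cG)$, let $\rho(\sigma):=w\cdot R(F)$. The faces $\rho(\sigma)$ are called \emph{critical}. They form a $W$-set
\[
  \Crit(\cG)\cong\biguplus_F W/W_{R(F)}.
\]
Its stabilizers are parabolic, and its only fixed point is the empty face $R(F_1)$.
\end{defi}

\section{Vertex decomposability and shelling}\label{sec:vd}

The base of our induction is the Coxeter complex. Its shellability is classical \cite{bjorner}. We do not know a reference for its vertex decomposability in all types, so we give a proof.

Let $\leq$ be the Bruhat order, and let $u^J$ be the minimal element of $uW_J$. We use the lifting property and two further facts:
\begin{itemize}
\item Deodhar's criterion \cite[Theorem 2.6.1]{BB}: $u\leq v$ if and only if $u^J\leq v^J$ for all $J$ of the form $S\setminus\{s\}$.
\item If $x=x^J\leq w$, then $\{u\in W_J:xu\leq w\}$ is a lower Bruhat interval of $W_J$. See Oh and Richmond \cite[Theorem 2.1]{OR}.
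\end{itemize}

\begin{lemm}\label{lemm:cox}
For each $w\in W$, the subcomplex $\Sigma_w$ of the Coxeter complex generated by the chambers $u\leq w$ is vertex decomposable. In particular, so is the Coxeter complex.
\end{lemm}

\begin{proof}
We use induction on the rank, then on the length of $w$. If $w$ is the identity, $\Sigma_w$ is a simplex. Otherwise choose $s\in S$ with $ws<w$, and put $J=S\setminus\{s\}$. Consider the elements $u$ with $u\leq w$ and $u\not\leq ws$, and let $U$ be the set of their vertices $uW_J$ of type $s$. The elements of $U$ are pairwise nonadjacent.

For such a $u$, the lifting property gives $us\leq ws$. So the ridge of $u$ opposite to $uW_J$ lies in $\Sigma_{ws}$. On the other hand, $uW_J$ is not a vertex of $\Sigma_{ws}$. Indeed, otherwise $u^J\leq(ws)^J$. For every other maximal subset $I$ we have $u^I\leq w^I=(ws)^I$, so Deodhar's criterion would give $u\leq ws$. It follows that $\Sigma_w\setminus U=\Sigma_{ws}$.

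By the second fact above, the link in $\Sigma_w$ of each vertex of $U$ is isomorphic to a complex $\Sigma_q$ for the group $W_J$. We conclude by Lemma~\ref{lemm:shed}.
\end{proof}

\begin{theo}\label{theo:vd}
The complex $\CPF(\cG)$ is vertex decomposable. In particular, so are $\CPF^{(m)}$ and $\CPF^{(m),+}$.
\end{theo}

\begin{proof}
The complex is pure of dimension $n-1$, by Proposition~\ref{prop:struct}. The case $M=n$ is Lemma~\ref{lemm:cox}. If $M>n$, let $U$ be the set of vertices $(M,v)$. They are pairwise nonadjacent, we have $\CPF(\cG)\setminus U=\CPF(\cG^-)$, and their links are isomorphic to $\CPF(\cG')$. Lemma~\ref{lemm:shed} completes the induction.
\end{proof}

We now make a shelling explicit. For each facet $F$ of $\Delta(\cG)$, fix representatives $x$ of $W/W_{R(F)}$. Every facet of $\CPF(\cG)$ is uniquely written $xu\cdot F$ with $u\in W_{R(F)}$. Lengths and descents of $u$ refer to the simple system of Proposition~\ref{prop:struct}(iii). Let $\Des(P;z)$ denote the polynomial counting the elements of a reflection group $P$ by number of descents.

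\begin{theo}\label{theo:shell}
Order the facets $xu\cdot F$ first by $F$, then by $x$, then by weakly increasing length of $u$. This is a shelling of $\CPF(\cG)$, and the restriction face of $xu\cdot F$ is
\[
  xu\cdot\Big(R(F)\cup\{k\in F\setminus R(F)\;:\;t_{\beta_k}\text{ is a right descent of }u\}\Big).
\]
Consequently $\tilde H_{n-1}(\CPF(\cG))$ has rank $\#\Crit(\cG)$, and
\begin{equation}\label{eq:h}
  h(\CPF(\cG);z)=\sum_{\rho\in\Crit(\cG)}z^{\#\rho}\,\Des(W_\rho;z).
\end{equation}
\end{theo}

\begin{proof}
Let $f\subset F$. If $R(F)\not\subset f$, then $f$ lies in an earlier facet $F''$, and $xu\cdot f$ lies in the earlier facet $xu\cdot F''$. Suppose that $R(F)\subset f$. By Lemma~\ref{lemm:first}, no facet over an earlier $F''$ contains $xu\cdot f$. The facets over $F$ containing it are the $xu'\cdot F$ with $u'\in uW_f$. By \eqref{eq:std}, $W_f$ is a standard parabolic subgroup of $W_{R(F)}$. So $u$ comes first in its coset if and only if no $t_{\beta_k}$ with $k\in F\setminus f$ is a right descent of $u$. This gives the restriction faces, hence \eqref{eq:h}. A facet equals its restriction face exactly when $u$ is the longest element, which happens once for each critical face.
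\end{proof}

\section{The equivariant topology of cluster parking functions}\label{sec:top}

Let $n\geq1$. We first note the fixed points of a bouquet. Let $H\subset W$ be a subgroup with $d=\dim V^H\geq1$. Then $B(\cX)^H$ consists of the spheres $\{p\}\times\mathbb{S}(V^H)$ for $p\in\cX^H$, each noncentral one being glued to the central one at a point. So
\begin{equation}\label{eq:fixed}
  B(\cX)^H\simeq(\mathbb{S}^{d-1})^{\vee\#\cX^H},
\end{equation}
and this space is $(d-2)$-connected.

\begin{theo}\label{theo:top}
The complex $\CPF(\cG)$ is $W$-homotopy equivalent to $B(\Crit(\cG))$, for any choice of the points $x_\rho$.
\end{theo}

\begin{proof}
Let $Y_i$ be the subcomplex generated by the facets over $F_1,\dots,F_i$. Let $\cX_i$ be the set of critical faces over $R(F_1),\dots,R(F_i)$. We show by induction that $Y_i\simeq_WB(\cX_i)$. By \eqref{eq:std}, $Y_1$ is the Coxeter complex, which is $W$-homeomorphic to $\mathbb{S}(V)$.

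Let $i>1$, and write $\rho=1\cdot R(F_i)\neq\varnothing$. By \eqref{eq:std}, the facets $u\cdot F_i$ with $u\in W_\rho$ generate the join $\mathbb{D}=\rho*\Sigma$ of the simplex $\rho$ with the Coxeter complex $\Sigma$ of $W_\rho$. As a $W_\rho$-space, $\mathbb{D}$ is the unit disc of $\mathbb{R}^{\#\rho-1}\oplus\langle\rho\rangle^\perp$, with trivial action on the first summand. Its boundary is $\partial\mathbb{D}=\partial\rho*\Sigma$. By Lemma~\ref{lemm:first}, the faces of $Y_i$ outside $Y_{i-1}$ are those containing a translate of $\rho$, and this translate is unique. So $Y_i$ is obtained from $Y_{i-1}$ by attaching $W\times_{W_\rho}\mathbb{D}$ along the inclusion $\partial\mathbb{D}\subset Y_{i-1}$.

Composing this inclusion with the equivalence given by induction, we get a $W_\rho$-map $\varphi:\partial\mathbb{D}\to B(\cX_{i-1})$. We claim that $\varphi$ is $W_\rho$-homotopic to the constant map at the point $x_\rho$ of the central sphere. It suffices to extend $\varphi$ equivariantly to the cone over $\partial\mathbb{D}$, sending the apex to $x_\rho$. We do so one orbit of faces at a time, by increasing dimension.

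Let $\tau$ be a nonempty face of $\partial\mathbb{D}$. Let $H$ be its stabilizer in $W_\rho$, which fixes $\tau$ pointwise, and put $d=\dim V^H$. The face $\tau\cup\rho$ is strictly larger than $\tau$, and its vectors are independent and fixed by $H$. So $\#\tau\leq d-1$. The boundary of the cone over $\tau$ is then a sphere of dimension at most $d-2$, already mapped into $B(\cX_{i-1})^H$. By \eqref{eq:fixed}, the map extends over this cone with values in the same fixed set. Translating by $W_\rho$ extends it over the orbit of $\tau$. This proves the claim.

Equivariantly homotopic attaching maps give equivalent $W$-spaces. So $Y_i$ is equivalent to $B(\cX_{i-1})$ with $W\times_{W_\rho}(\mathbb{D}/\partial\mathbb{D})$ attached at the points $wx_\rho$. Stereographic projection identifies the pointed $W_\rho$-space $\mathbb{D}/\partial\mathbb{D}$ with $(\mathbb{S}(V),x_\rho)$. Finally $W\times_{W_\rho}\mathbb{S}(V)\cong W/W_\rho\times\mathbb{S}(V)$, so the result is $B(\cX_i)$.
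\end{proof}

\begin{coro}\label{coro:park}
Let $(\Gamma,\cX,t)$ be as in \eqref{eq:cases}, and let $\cG$ be the gallery given for $\Gamma$ by Proposition~\ref{prop:model}. Then $\Crit(\cG)\cong\cX$ as $W$-sets, and each subgroup $H$ fixes $t^{\dim V^H}$ of their elements. In particular, Theorem~\ref{theo:main}(c) holds.
\end{coro}

\begin{proof}
By Theorem~\ref{theo:top}, the character of $\tilde H_{n-1}(\Gamma)$ is the sign times the permutation character of $\Crit(\cG)$. By Theorem~\ref{theo:old}, each $w\in W$ therefore has $t^{\dim V^w}$ fixed points in both sets. Given $H$, let $w$ be a Coxeter element of the pointwise stabilizer of $V^H$, so that $V^w=V^H$. A parabolic subgroup contains $H$ if and only if it contains $w$. So $H$ and $w$ have the same fixed points in both sets. A finite $W$-set is determined by the numbers of fixed points of all subgroups, which gives the isomorphism. The statement about $\Gamma^H$ follows from \eqref{eq:fixed}.
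\end{proof}

\begin{rema}
Let $X$ be a flat of the reflection arrangement, with pointwise stabilizer $W_X$. For a critical face $\rho$, the space $\langle\rho\rangle$ is a flat by Proposition~\ref{prop:struct}(iii), and $W_X$ fixes $\rho$ if and only if $\langle\rho\rangle\subset X$. So $t^{\dim X}$ critical faces satisfy $\langle\rho\rangle\subset X$. By Möbius inversion, the number of those with $\langle\rho\rangle=X$ is the value at $t$ of the characteristic polynomial of the restricted arrangement. This value is $\prod_i(t-b_i^X)$, where the $b_i^X$ are the Orlik-Solomon exponents. Thus \eqref{eq:h} reads
\[
  h(\Gamma;z)=\sum_X\prod_{i=1}^{\dim X}(t-b_i^X)\cdot z^{\dim X}\Des(W_X;z).
\]
This is \cite[Theorem 7.2]{DJV}. The term indexed by $X$ counts the facets $\sigma$ with $\langle\rho(\sigma)\rangle=X$ by the size of their restriction face.
\end{rema}

\section{An integral basis of the homology}\label{sec:basis}

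Orient $V$. The vectors of a facet $\sigma$ of $\CPF(\cG)$ form a basis, and we let $[\sigma]$ be $\sigma$ oriented so that this basis is positive. Then $w[\sigma]=\sgn(w)[w\sigma]$. A chain $y=\sum_\sigma y_\sigma[\sigma]$ is a cycle if and only if, for each ridge $\tau$, the sum of the $y_\sigma$ over the facets $\sigma\supset\tau$ lying on one side of $\langle\tau\rangle$ equals the sum over those on the other side.

For a face $\rho$ of a facet $\sigma$, let $K(\rho,\sigma)$ be the sum of $\langle\rho\rangle$ and the cone generated by the vectors of $\sigma$. Its walls are the hyperplanes $\langle\tau\rangle$, for the ridges $\tau$ with $\rho\subset\tau\subset\sigma$. By Proposition~\ref{prop:struct}(i), these are reflecting hyperplanes of $W_\rho$. So $K(\rho,\sigma)$ is a union of closed chambers of $W_\rho$ in $V$. By Proposition~\ref{prop:struct}(iii), the cone $K(\sigma):=K(\rho(\sigma),\sigma)$ is a single chamber of $W_{\rho(\sigma)}$.

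\begin{defi}
For distinct facets, write $\sigma\to\sigma'$ if $\rho(\sigma)\subset\sigma'$ and $K(\sigma)\subset K(\rho(\sigma),\sigma')$.
\end{defi}

This relation is $W$-invariant. It is also acyclic. Indeed, let $\sigma\to\sigma'$, with $\sigma$ over $F_i$ and $\sigma'$ over $F_j$. Then $j\geq i$ by Lemma~\ref{lemm:first}. If $j=i$, then $\sigma'=u\sigma$ with $u\in W_{\rho(\sigma)}$, and $K(\sigma)\subset uK(\sigma)$ forces $u=1$. So $j>i$. For $\rho\in\Crit(\cG)$, we can therefore define
\begin{equation}\label{eq:b}
  b_\rho:=\sum_{j\geq0}\;\sum_{\substack{\sigma_0\to\sigma_1\to\dots\to\sigma_j\\ \rho(\sigma_j)=\rho}}(-1)^j\,[\sigma_0].
\end{equation}

\begin{theo}\label{theo:basis}
The chains $b_\rho$, for $\rho\in\Crit(\cG)$, form a basis of $\tilde H_{n-1}(\CPF(\cG);\mathbb{Z})$. They satisfy $w\cdot b_\rho=\sgn(w)\,b_{w\rho}$.
\end{theo}

\begin{proof}
The formula for the action is clear from \eqref{eq:b}. Let $y$ be a top-dimensional cycle with rational coefficients. For a face $\rho$ and a closed chamber $C$ of $W_\rho$, put
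\[
  d_\rho(y):=\sum_{\sigma\supset\rho,\ C\subset K(\rho,\sigma)}y_\sigma ,
\]
the sum being over facets. We check that this does not depend on $C$. Let $C$ and $C'$ be adjacent chambers. The cone $K(\rho,\sigma)$ contains exactly one of them if and only if $C\cap C'$ lies in its boundary. This means that $C\cap C'$ lies in the sum of $\langle\rho\rangle$ and the cone generated by the vectors of a ridge $\tau$ with $\rho\subset\tau\subset\sigma$, and this ridge is then unique. Given such a ridge $\tau$, every facet $\sigma\supset\tau$ contributes to the sum for exactly one of $C$ and $C'$, namely the one on its own side of $\langle\tau\rangle$. By the cycle condition at $\tau$, the two contributions are equal. So the sums for $C$ and $C'$ agree.

Now let $\sigma$ be a facet, and take $\rho=\rho(\sigma)$ and $C=K(\sigma)$. We obtain
\[
  y_\sigma=d_{\rho(\sigma)}(y)-\sum_{\sigma\to\sigma'}y_{\sigma'}.
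\]
As the relation is acyclic, iterating this identity terminates and gives
\begin{equation}\label{eq:expand}
  y=\sum_{\rho\in\Crit(\cG)}d_\rho(y)\,b_\rho .
\end{equation}
So the space of rational cycles lies in the span of the $b_\rho$. By Theorem~\ref{theo:shell}, its dimension is $\#\Crit(\cG)$. Hence the $b_\rho$ are linearly independent cycles. They have integer coefficients, and $d_\rho(y)$ is an integer whenever $y$ has integer coefficients. By \eqref{eq:expand}, they form a basis over $\mathbb{Z}$.
\end{proof}

Together with Corollary~\ref{coro:park}, this proves Theorem~\ref{theo:main}(d).

For example, in type $A_1$ with $m=1$, the complex has four vertices $v_1^\pm$ and $v_2^\pm$, where the sign is that of the vector. The critical faces are $\varnothing$, $\{v_2^+\}$ and $\{v_2^-\}$, and the only arrows are $v_1^+\to v_2^+$ and $v_1^-\to v_2^-$. The basis is
\[
  v_1^+-v_1^-,\qquad v_2^+-v_1^+,\qquad v_1^--v_2^- .
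\]
The reflection negates the first cycle, and sends each of the other two to the negative of the other.

\section{Open problems}\label{sec:open}

\begin{open}
Each ridge of $\CPF^{(m)}$ lies in $2m+2$ facets. Does the complex remain Cohen-Macaulay, of the same dimension, after any $2m+1$ vertices are removed? The analogous statement for $\Delta^{(m)}$ is proved in \cite{AT}.
\end{open}

\begin{open}
Realize the isomorphism $\Crit(\cG)\cong\cX$ of Corollary~\ref{coro:park} by a bijection. The bijections between clusters and noncrossing partitions in \cite{ABMW,STW} are natural candidates.
\end{open}

\begin{open}
Extend Theorem~\ref{theo:top} to the product of $W$ with the dihedral group of \cite{JV}. The filtration used in our proof is not stable under this larger group.
\end{open}

\end{document}
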